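\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\f}{{\boldsymbol f}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\slie}{{\mathfrak{sl}}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\T}{{\mathfrak t}}

\title{Hermite-Pad\'e approximation, algebraic differential equation and a converse of Laguerre's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
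We determine when the Hermite-Pad\'e approximants of $L$ functions obey an algebraic differential equation. The functions may be arbitrary if the expansion point is generic, and the point may be arbitrary if the functions are holonomic. Suppose that the approximants of order $n$ satisfy, for infinitely many $n$, a single relation, linear or not, of bounded order and degree and with coefficients of degree $o(n)$. We prove that the functions then solve a linear differential system of rank $L$, up to a common factor. If the relation involves no derivatives, they span an algebraic extension of degree $L$. Thus the situations found by Laguerre and by Abel are the only ones. The proof attaches a Lie algebra of jets to a relation by means of semistable filtered spaces. We also find all the relations of small degree satisfied by the multiplier of a Schlesinger transformation, for systems with no rational endomorphism of the given solution.
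\end{abstract}

\tableofcontents

\section*{Introduction}

Fix $L\ge2$ and a column $\f={}^{\rm T}(f_0,\ldots,f_{L-1})$ of power series in $w$, linearly independent over $\C(w)$, with $\f(0)\ne0$. Put $z=1/w$. In their diagonal form, Hermite's two problems ask for nonzero vectors of polynomials in $z$. The problem of type I asks for a row ${\boldsymbol q}$ such that
\begin{equation}\label{eq:I}
\deg_z{\boldsymbol q}\le n,\qquad {\boldsymbol q}\f=O(w^{n(L-1)}),
\end{equation}
and that of type II for a column ${\boldsymbol p}$ such that
\begin{equation}\label{eq:II}
\deg_z{\boldsymbol p}\le n(L-1),\qquad f_ip_j-f_jp_i=O(w^n).
\end{equation}
We call the solutions \emph{approximants of order $n$}. In two classical situations they obey an equation whose complexity does not grow with $n$.

\begin{thm}[Abel, Laguerre]\label{thm:classical}
{\rm(i)} If the ratios $f_i/f_0$ generate an extension of degree $L$ of $\C(w)$, then every approximant satisfies an algebraic equation of degree $L$.

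{\rm(ii)} If $\f$ solves, up to a common factor, a linear differential system of rank $L$ over $\C(w)$, then every approximant satisfies a linear differential relation of order at most $L$.

In both cases the coefficients are polynomials of degree bounded independently of $n$.
\end{thm}

For $L=2$, part (i) is the Pell-type identity behind Abel's work \cite{abel}, and part (ii) is due to Laguerre \cite{lag} and, for Riccati equations, to Magnus \cite{mag84}. For general $L$ see \cite{chu,mrs}. Mano and Tsuda \cite{mt} gave (ii) its monodromy-theoretic form: for a Fuchsian system, the approximants of type I assemble into the multiplier of a Schlesinger transformation, and those of type II into its inverse. Equations of this kind are what leads from rational approximation to Painlev\'e equations \cite{mag95,yam} and to WKB asymptotics \cite{mrs}. One would therefore like to have them, perhaps in nonlinear form or of higher order, for other functions.

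The purpose of this paper is to prove that they do not exist. Unless $\f$ is as in (ii), every algebraic differential relation of given order and degree among the $L$ components of an approximant has coefficients of degree at least $cn$, with an explicit $c>0$. Relations of degree proportional to $n$ exist for trivial reasons, so this is the right order of growth. The result holds for holonomic $\f$ at any point, and for completely arbitrary $\f$ at a generic point. No normality is assumed.

In Sect.~\ref{sect:eq} we fix the setting and state the result (Theorem~\ref{thm:main}). In Sect.~\ref{sect:fil} we view approximation conditions as filtrations, and show that a vector of small height lies in a fixed subspace of weight zero (Proposition~\ref{prop:small}). In Sect.~\ref{sect:lie} we study the stabilizer of such a subspace in a Lie algebra of matrix jets. Either it is very large, or its first jet produces a linear system for $\f$ (Proposition~\ref{prop:one}). Sect.~\ref{sect:proof} completes the proof. In Sect.~\ref{sect:app} we determine the relations satisfied by the multiplier of \cite{mt} (Theorem~\ref{thm:R}), and deduce a converse theorem for Laguerre--Hahn orthogonal polynomials. The appendix contains the Wronskian estimate needed at a prescribed point.

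\section{Equations for Hermite's two approximants}\label{sect:eq}

Put $k=\C(x)$ and $K=\C(\!(x)\!)$; a prime denotes ${\rm d}/{\rm d}x$. Throughout, $\f\in\C[\![x]\!]^L$ has components linearly independent over $k$, and $\f(0)\neq0$.

\subsection{The point of approximation}

We treat two cases together. Each comes with an algebraically closed field $F$, a point $o=\{w=0\}$ of ${\mathbb P}^1_F$, and an embedding $\tau:K\to F(\!(w)\!)$ of differential fields.

\medskip\noindent
\underline{(G) Generic point.} The series $\f$ is arbitrary. Let $F$ be an algebraic closure of $\C(\!(s)\!)$, and put
\[
w=x-s,\qquad \tau(g)=\sum_{j\ge0}g^{(j)}(s)\frac{w^j}{j!}.
\]
Every nonzero element of $K$ becomes a unit of $F[\![w]\!]$.

\medskip\noindent
\underline{(H) Holonomic functions.} Each $f_i$ satisfies a linear differential equation over $k$, which may have any kind of singularity at $x=0$. Here $F=\C$, $w=x$ and $\tau$ is the identity.

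\medskip
Approximants are the nonzero vectors over $F[z]\subset F(x)$ that satisfy (\ref{eq:I}) or (\ref{eq:II}) for $\tau(\f)$. We use the letter $\y$ for either type.

Fix $r\ge0$ and $d\ge1$. An \emph{equation} for $\y$ is a nonzero polynomial $P$ over $F[x]$, of total degree at most $d$ in its $L(r+1)$ variables, such that
\[
P(\y,\y',\ldots,\y^{(r)})=0.
\]
Its \emph{size} is its degree in $x$. It need not involve all the components of $\y$, and it may depend on $n$ in any way. Let $H_n$ be the least size of an equation for some approximant of order $n$, of either type. The number of available monomials is
\[
D=\binom{L(r+1)+d}{d}.
\]

\subsection{Result}

\begin{dfn}
We say that $\f$ is of \emph{Laguerre type} if
\begin{equation}\label{eq:lag}
\f'=A\f+c\f\qquad\text{for some } A\in\gl_L(k),\ c\in K.
\end{equation}
We say that it is of \emph{Abel type} if the $f_i/f_0$ generate an extension of $k$ of degree $L$.
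\end{dfn}

Abel type implies Laguerre type, since the $f_i/f_0$ then form a basis of a differential field. For $L=2$ the two notions mean that $f_1/f_0$ satisfies a Riccati equation and a quadratic equation, respectively.

\begin{thm}\label{thm:main}
Consider case {\rm(G)} or {\rm(H)}.

{\rm(i)} The sequence $H_n$ is bounded if $\f$ is of Abel type and $d\ge L$, or if $\f$ is of Laguerre type and $r\ge L$.

{\rm(ii)} Suppose that $\f$ is not of Laguerre type, or that $r=0$ and $\f$ is not of Abel type. Then
\begin{equation}\label{eq:main}
\frac1{D^2}\le\liminf_{n\to\infty}\frac{H_n}{n}\le\limsup_{n\to\infty}\frac{H_n}{n}\le\frac d{D-1}.
\end{equation}
In case {\rm(G)} one has, for every $n\ge1$,
\begin{equation}\label{eq:eff}
H_n\ge\frac n{D^2}-D^2-dr.
\end{equation}
\end{thm}

Part (i) is Theorem~\ref{thm:classical}; the new assertion is the lower bound in (ii). By (\ref{eq:eff}), one small equation for one approximant already forces (\ref{eq:lag}).

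\begin{remark}\label{rem:history}
The earlier converse theorems known to us concern $L=2$ and linear equations satisfied by all the Pad\'e denominators. Hahn \cite{hahn} studied such equations with coefficients depending on $n$ and reduced them to order two or four. It is conjectured that a fourth-order equation with coefficients of bounded degree characterizes the Laguerre--Hahn class; see \cite{mag84} and, for a recent account, \cite{kr}. The Bochner--Krall problem, where only an eigenvalue depends on $n$, is treated by Castillo and Shapiro \cite{cs}. Magnus \cite[\S3]{mag95} lists quadratic, first-order linear and Riccati equations as cases in which identities of bounded degree arise. Theorem~\ref{thm:main} shows that under (G) or (H) this list is complete.
\end{remark}

\begin{remark}
At a prescribed point some hypothesis is needed. Take $\f={}^{\rm T}(1,\sum_jx^{j!})$ at $x=0$. For $n=j!$ a partial sum gives an approximant with $q_1=x^{-n}$, and $xq_1'+nq_1=0$. Yet $\f$ is not of Laguerre type, because it violates the estimate (\ref{eq:shid}) below. We prove nothing about non-holonomic series at a prescribed point, nor about equations in the deformation parameters.
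\end{remark}

\section{From filtered spaces to vector bundles}\label{sect:fil}

The formalism of this section, including the use of bundles on a curve to control tensor products, comes from Faltings and W\"ustholz \cite{fw}; see also \cite{andre}. We prove what we need.

\subsection{Weights}

A \emph{filtered space} is a finite-dimensional $k$-vector space $M$ with a finite decreasing filtration $\Fil^j$ $(j\in{\mathbb Z})$ of $M_K=M\otimes_kK$ by $K$-subspaces. A basis $e_1,\ldots,e_m$ of $M_K$ is \emph{adapted}, with weights $a_1,\ldots,a_m$, if $\Fil^j$ is spanned by the $e_i$ with $a_i\ge j$. Put $\wt M=\sum a_i$.

Subspaces of $M$ are always understood over $k$. Subspaces, quotients, sums, duals and tensor products inherit filtrations, and $\wt M=\wt S+\wt(M/S)$. A \emph{morphism} is a $k$-linear map respecting the filtrations. If $M\to M'$ is a bijective morphism, then $\wt M\le\wt M'$, with equality only if it identifies the filtrations.

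We call $M$ \emph{semistable} if $\wt M=0$ and $\wt S\le0$ for all subspaces $S$.

\begin{lemma}\label{lem:strict}
{\rm(a)} If $M$ is semistable and $\wt S=0$, then $S$ and $M/S$ are semistable. Conversely, if $S$ and $M/S$ are semistable, so is $M$.

{\rm(b)} The kernel and the image of a morphism $\varphi:M\to M'$ of semistable spaces have weight zero, and $\varphi(\Fil^jM_K)=\varphi(M_K)\cap\Fil^jM'_K$.
\end{lemma}

\begin{proof}
Part (a) follows from additivity, and from the morphism $U/(U\cap S)\to M/S$ for $U\subset M$. For (b), observe that
\[
0\le\wt(M/\ker\varphi)\le\wt\varphi(M)\le0.\qedhere
\]
\end{proof}

In particular, in a semistable space a sum of subspaces of weight zero has weight zero.

The basic example is the space $V=k^L$ of columns, with weight $L-1$ on the line $K\f$ and weight $-1$ on the quotient. The space $V^*$ of rows then has weight $1$ on $\f^\perp$ and weight $1-L$ on the quotient. As the $f_i$ are linearly independent, $\f\notin S_K$ for $S\ne V$. Hence
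\begin{equation}\label{eq:stable}
\wt S=-\dim S\qquad(S\subsetneq V),
\end{equation}
and $V$ is semistable.

\subsection{Bundles and heights}

Choose a $k$-basis of $M$ and an adapted basis of $M_K$. Write $v\in M\otimes F(x)$ as $\sum c_i\tau(e_i)$ with $c_i\in F(\!(w)\!)$, and put
\[
\nu_n(v)=\min_i(\ord_w c_i+na_i).
\]
Let ${\cal M}_n$ be the bundle on ${\mathbb P}^1_F$ that is trivialized by the $k$-basis away from $o$, and whose stalk at $o$ is $\{\nu_n\ge0\}$. The construction commutes with duals and tensor products. Conditions (\ref{eq:I}) and (\ref{eq:II}) describe the global sections of the bundles attached to $V^*$ and $V$, for adapted bases that are invertible over $F[\![w]\!]$.

The \emph{height} $h_n(v)$ of $v\neq0$ is minus the degree of the line subbundle it spans. If the coordinates of $v$ are coprime polynomials in $x$, then
\[
h_n(v)=\deg v-\nu_n(v).
\]
Other choices of bases change $h_n$ by $O(1)$, uniformly in $v$ and $n$. Up to $O(1)$, the height of a vector of a subspace can be computed in that subspace, and $h_n(\varphi v)\le h_n(v)+O(1)$ for a morphism $\varphi$ with $\varphi v\ne0$.

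\subsection{Moving the point}

In this subsection we are in case (G). Since $\tau(K)\subset F[\![w]\!]$, the function $\nu_n$ does not depend on the adapted basis, and ${\cal M}_0$ is the trivial bundle. For a subspace $S\subset M$, let ${\cal S}_n\subset{\cal M}_n$ be the subbundle with generic fibre $S\otimes F(x)$. An adapted basis containing a basis of $S_K$ shows that
\begin{equation}\label{eq:deg}
\deg{\cal S}_n=\deg{\cal S}_0+n\wt S\le n\wt S.
\end{equation}

\begin{lemma}\label{lem:gap}
Let $N\subset M$ be a subspace and write ${\cal N}_n=\bigoplus{\cal O}(b_i)$. Suppose that the integer $t-1$ is not among the $b_i$. Then $\bigoplus_{b_i\ge t}{\cal O}(b_i)={\cal S}_n$ for a subspace $S\subset N$, and $t\dim S\le n\wt S$.
\end{lemma}

\begin{proof}
Let $\delta$ be the derivative with respect to $s$ at fixed $x$. It annihilates $\tau(K)$, and its constants in $F(x)$ form $k$. It preserves the local rings of ${\mathbb P}^1_F$ and lowers $\ord_w$ by at most one. Hence $\delta$ maps ${\cal N}_n$ into ${\cal N}_n(o)$.

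Put ${\cal E}=\bigoplus_{b_i\ge t}{\cal O}(b_i)$. The induced map ${\cal E}\to({\cal N}_n/{\cal E})(o)$ is ${\cal O}$-linear. It vanishes, because the summands of the target have degree at most $t-1$. So the generic fibre of ${\cal E}$ is stable under $\delta$, and its basis in reduced echelon form has entries in $k$. This gives $S$, and (\ref{eq:deg}) gives the inequality.
\end{proof}

\begin{lemma}\label{lem:tensor}
A filtered space $M$ of weight zero is semistable if and only if the splitting type of ${\cal M}_n$ is bounded as $n\to\infty$. Consequently duals, tensor products and symmetric powers of semistable spaces are semistable.
\end{lemma}

\begin{proof}
If the splitting type is bounded, the equality in (\ref{eq:deg}) gives $\wt S\le0$ for all $S$. Conversely, let $M$ be semistable of dimension $m$, and let $b$ be the largest $b_i$ for ${\cal M}_n$. Lemma~\ref{lem:gap} applies to some $t$ with $b-m<t\le b$, and yields $t\le0$. Thus $b<m$. Since $\sum b_i=0$, all the $b_i$ are bounded. Boundedness is inherited by duals and tensor products, and a symmetric power is a direct summand of a tensor power.
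\end{proof}

Semistability is a property of $M$ alone, so the last assertion is also available in case (H).

\subsection{Vectors of small height}

In case (H) we consider only filtrations defined over the field of quotients of holonomic series. This covers everything constructed from $\f$ and its derivatives.

\begin{prop}\label{prop:small}
Let $M$ be semistable of dimension $m$, let $N\subset M$, and let $N^0$ be the largest subspace of weight zero in $N$. Suppose that $v\in N\otimes F(x)$ does not belong to $N^0\otimes F(x)$, and that $h_n(v)\le h$ for an integer $h\ge0$. Then
\[
h\ge\frac nm-m\quad\text{in case {\rm(G)}},\qquad h\ge\Bigl(\frac1m-o(1)\Bigr)n\quad\text{in case {\rm(H)}},
\]
where $o(1)$ is uniform in $v$ as $n\to\infty$.
\end{prop}

\begin{proof}
\underline{(i) Case (G).} The vector $v$ lies in the generic fibre of the sum of the summands ${\cal O}(b_i)\subset{\cal N}_n$ with $b_i\ge-h$. At most $m-1$ of the $b_i$ are smaller than $-h$. So Lemma~\ref{lem:gap} applies to some $t$ with $-h-m<t\le-h$, and gives $S\subset N$ with $v\in S\otimes F(x)$. As $S\not\subset N^0$, we have $\wt S\le-1$. Therefore $-n\ge t\dim S\ge-m(h+m)$.

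\underline{(ii) Case (H).} Every nonzero subspace of $N/N^0$ has negative weight. Apply Proposition~\ref{prop:wr} of the appendix to the image of $v$ in $N/N^0$.
\end{proof}

\section{From a subspace of weight zero to a linear differential system}\label{sect:lie}

\subsection{Jets}

Put $k_r=k[\varepsilon]/(\varepsilon^{r+1})$ and $K_r=K\otimes_kk_r$. The \emph{jet} of a function, vector or matrix $u$ is
\[
\hat u=\sum_{j=0}^r u^{(j)}\frac{\varepsilon^j}{j!};
\]
taking jets is multiplicative. Filter $J=V\otimes k_r$ by giving weight $L-1$ to $K_r\hat\f$ and weight $-1$ to the quotient. Filter $J^*=V^*\otimes k_r$ by giving weight $1$ to the rows annihilating $\hat\f$ and weight $1-L$ to the quotient. The Lie algebra
\[
\g=\gl_L(k_r)
\]
acts on $J$ by $v\mapsto Xv$ and on $J^*$ by $v\mapsto-vX$. We give it the filtration induced from ${\rm End}_k(J)$. Its weights are $L,0,-L$, and
\[
\Fil^1\g_K=\{u\mid uJ_K\subset K_r\hat\f,\ u\hat\f=0\}.
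\]

Using a $K_r$-basis of $J_K$ that begins with $\hat\f$, one sees that the $\varepsilon$-adic graded pieces of $J$, $J^*$ and $\g$ are the filtered spaces $V$, $V^*$ and ${\rm End}\,V$. Thus $J$, $J^*$ and $\g$ are semistable by Lemmas~\ref{lem:strict} and \ref{lem:tensor}.

Let $\y$ be an approximant of order $n$. Its jet lies in $J^*\otimes F(x)$ or $J\otimes F(x)$ according to its type, and is regular away from $o$. Differentiating (\ref{eq:I}) or (\ref{eq:II}) up to $r$ times gives
\begin{equation}\label{eq:jet}
\nu_n(\hat\y)\ge-r\quad\text{in case (G)},\qquad \nu_n(\hat\y)\ge-O(1)\quad\text{in case (H)}.
\end{equation}

\subsection{The stabilizer}

Let $M$ be built from $J$ or $J^*$ by direct sums, symmetric powers, and tensor products with spaces on which both the filtration and the action of $\g$ are trivial. Then $M$ is semistable, and $\g\to{\rm End}\,M$ is a morphism. Fix a subspace $S\subset M$ of weight zero, and put
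\[
\s=\{X\in\g\mid XS\subset S\},\qquad\T=\s+k\cdot1.
\]
The next lemma is an infinitesimal form of the splitting of filtered fibre functors; cf.~\cite{zie}.

\begin{lemma}\label{lem:idem}
The subalgebra $\T$ has weight zero, and $\T_K$ contains an idempotent $\Pi$ with image $K_r\hat\f$.
\end{lemma}

\begin{proof}
The subalgebra $\s$ is the kernel of a morphism $\varphi:\g\to{\rm Hom}(S,M/S)$ of semistable spaces. So $\s$ has weight zero, and so has $\T$.

Take any idempotent $\Pi_0\in\g_K$ with image $K_r\hat\f$, and put $\lambda=L\Pi_0-1$. The eigenspaces of $\lambda$ split the filtrations of $J_K$ and $J^*_K$, the eigenvalues being the weights. The same then holds on $M_K$. For $v\in S_K\cap\Fil^j$ we have $\lambda v-jv\in\Fil^{j+1}$, whence $\varphi(\lambda)\in\Fil^1$.

By Lemma~\ref{lem:strict}(b) there is $u\in\Fil^1\g_K$ with $\varphi(u)=\varphi(\lambda)$, that is, $\lambda-u\in\s_K$. Then $\Pi=\Pi_0-u/L$ belongs to $\T_K$. It fixes $\hat\f$ and has image in $K_r\hat\f$, as required.
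\end{proof}

For $0\le j\le r$ let $\T_j\subset\gl_L(k)$ consist of the coefficients of $\varepsilon^j$ in the elements of $\T\cap\varepsilon^j\g$. Then $[\T_i,\T_j]\subset\T_{i+j}$ for $i+j\le r$. Let $\pi\in(\T_0)_K$ be the constant term of $\Pi$; it is a projector onto $K\f$. Fix algebraic closures $\bar k\subset\bar K$.

\subsection{Jets of order zero}

\begin{prop}\label{prop:zero}
There is a decomposition $V\otimes\bar k=V_1\oplus\cdots\oplus V_e$, whose summands are permuted transitively by ${\rm Gal}(\bar k/k)$, such that
\[
\T_0\otimes\bar k=\bigoplus_{a=1}^e\gl(V_a),\qquad\pi\in\gl(V_1)\otimes\bar K.
\]
The field of definition $k'$ of $V_1$ has degree $e$ over $k$ and lies in $K$. If $\dim V_1=1$, then $\f$ is of Abel type.
\end{prop}

\begin{proof}
Let ${\cal A}\subset{\rm End}\,V$ be the associative algebra generated by $\T_0$. By Lemma~\ref{lem:strict}(b), $\T_0$ has weight zero. So has ${\cal A}$, which is a sum of images of tensor powers of $\T_0$. The radical ${\cal R}$ of ${\cal A}$ is the kernel of the morphism ${\cal A}\to{\cal A}^*$ given by the trace form, so it has weight zero too. Hence so has ${\cal R}V$, the image of ${\cal R}\otimes V$. Since ${\cal R}$ is nilpotent, ${\cal R}V\ne V$, and (\ref{eq:stable}) forces ${\cal R}=0$.

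Thus $V$ is completely reducible. A proper invariant subspace $W$ is killed by $\pi$, because $\pi W_K\subset W_K\cap K\f=0$. As $\pi\ne0$, it follows that $V$ is irreducible over $k$. Its isotypic components $V_a$ over $\bar k$ are therefore permuted transitively. Since $\pi\in{\cal A}_K$ has rank one, it is supported on a single component $V_1$, which must be irreducible. Hence all the $V_a$ are irreducible.

Over $\bar K$, decompose $\T_0=\T^-\oplus\T^0\oplus\T^+$ according to the eigenvalues $-1,0,1$ of ${\rm ad}\,\pi$. We have $\T^+\f=0$ and $\T^0\f\subset\bar K\f$, and the product of two elements of $\T^-$ is zero. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem,
\[
V_1\otimes\bar K=\bar K\f+\T^-\f.
\]
Therefore $\T^-=(1-\pi)\gl(V_1)\pi$. The same argument in $V_1^*$ gives $\T^+=\pi\,\gl(V_1)(1-\pi)$. These two spaces and $\pi$ generate $\gl(V_1)$, and Galois conjugation gives the other summands.

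An automorphism of $\bar K$ over $K$ fixes $\f$, hence $V_1$; so $k'\subset K$. If $\dim V_1=1$, then $e=L$ and $f_i/f_0\in k'$.
\end{proof}

\subsection{Jets of order one}

The following alternative is the analogue, for jets, of Cassidy's dichotomy for Zariski-dense differential subgroups of a simple group \cite{cas}.

\begin{prop}\label{prop:one}
Suppose that $r\ge1$ and that $\f$ is not of Laguerre type. Then $\dim V_a\ge2$ and $\T_1\otimes\bar k\supset\bigoplus_a\slie(V_a)$.
\end{prop}

\begin{proof}
Put $l=\dim V_1$; by Proposition~\ref{prop:zero}, $l\ge2$. The space $\T_1\otimes\bar k$ is a module over $\bigoplus\gl(V_a)$, and the irreducible module $\slie(V_1)$ occurs exactly once in ${\rm End}\,V\otimes\bar k$. If it occurs in $\T_1\otimes\bar k$, Galois conjugation finishes the proof. Suppose that it does not. Then the $(V_1,V_1)$-block of every element of $\T_1$ is scalar. We shall derive (\ref{eq:lag}).

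Work over $k'\subset K$ and modulo $\varepsilon^2$. Choose $B\in{\rm GL}_L(k')$ whose first $l$ columns form a basis $B_1$ of $V_1$, and whose other columns span $\bigoplus_{a>1}V_a$. Then $\f=B_1{\boldsymbol g}$ with ${\boldsymbol g}\in K^l$. Conjugate $\T\otimes k'$ and $\Pi$ by the jet $\hat B$, so that $\hat\f$ is replaced by the jet of the column $({\boldsymbol g},0)$.

Every $X\in\gl_l(k')$, placed in the upper left block, is the constant term of an element $X+\varepsilon Z$ of the conjugated algebra. By our supposition, the class $\gamma(X)$ of the upper left block $Z_{11}$ modulo scalars depends only on $X$. Taking brackets gives
\[
\gamma([X,X'])=[X,\gamma(X')]-[X',\gamma(X)].
\]
This identity shows that $\gamma$ vanishes on scalars. Whitehead's lemma for $\slie_l$ then yields $A_1\in\gl_l(k')$ with $\gamma(X)=[A_1,X]$ for all $X$.

Apply this to $\Pi=\pi+\varepsilon Z$: we get $Z_{11}=[A_1,\pi]+\beta$ with $\beta\in K$. Since $\Pi$ fixes the jet of $({\boldsymbol g},0)$, we have $Z_{11}{\boldsymbol g}+\pi{\boldsymbol g}'={\boldsymbol g}'$. The image of $\pi$ is $K{\boldsymbol g}$, so
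\[
{\boldsymbol g}'=A_1{\boldsymbol g}+c{\boldsymbol g},\qquad
\f'=(B_1'+B_1A_1){\boldsymbol g}+c\f\qquad(c\in K).
\]

Finally, consider the $k$-linear map $A\mapsto AB_1$ from $\gl_L(k)$ to the $L\times l$ matrices over $k'$. It is injective, because the conjugates of $V_1$ span $V\otimes\bar k$. Both spaces have dimension $L^2=Lle$ over $k$. Hence $AB_1=B_1'+B_1A_1$ for some $A\in\gl_L(k)$. This is (\ref{eq:lag}), a contradiction.
\end{proof}

\begin{cor}\label{cor:big}
Under the hypothesis of Theorem~{\rm\ref{thm:main}(ii)}, $\dim V_a\ge2$. Moreover, for every $j\le r$ and every $X\in\bigoplus\slie(V_a)$, the subalgebra $[\T,\T]\otimes\bar k\subset\s\otimes\bar k$ contains an element $\varepsilon^jX+O(\varepsilon^{j+1})$.
\end{cor}

\begin{proof}
The algebra $\bigoplus\slie(V_a)$ is perfect. For $j=0$ use Proposition~\ref{prop:zero}. For $j\ge1$ use Proposition~\ref{prop:one} and the bracket of $\T_1$ with $\T_{j-1}$, by induction on $j$.
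\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

\subsection{The lower bound}\label{subsect:lower}

Let $P$ be an equation of size $H$ for an approximant $\y$ of order $n$. Let $E$ be $J^*$ or $J$ according to the type of $\y$, and put
\[
T=\bigoplus_{j=0}^d{\rm Sym}^jE,\qquad Y(v)=(1,v,v^2,\ldots,v^d).
\]
Then $\dim T=D$. Denote by $T^\vee$ the dual vector space, equipped with the \emph{trivial} filtration and the trivial action of $\g$. We regard $P$ as the element of $T^\vee\otimes F(x)$ with $\langle Y(v),P\rangle=P(v)$. Put
\[
M=T\otimes T^\vee,\qquad N=\ker\bigl(\langle\ ,\ \rangle:M\to k\bigr).
\]
The space $M$ is semistable of dimension $D^2$. Neither $N$ nor its largest subspace $N^0$ of weight zero depends on $n$ or $P$.

The equation says that $\Phi=Y(\hat\y)\otimes P$ belongs to $N\otimes F(x)$. Away from $o$, the only pole of $\Phi$ is at $x=\infty$, of order at most $H$. So (\ref{eq:jet}) gives
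\begin{equation}\label{eq:height}
h_n(\Phi)\le H+dr\quad\text{in case (G)},\qquad h_n(\Phi)\le H+O(1)\quad\text{in case (H)}.
\end{equation}
In view of Proposition~\ref{prop:small}, both lower bounds follow once we show that $\Phi\notin N^0\otimes F(x)$.

Suppose that $\Phi\in N^0\otimes F(x)$, and apply Sect.~\ref{sect:lie} to $S=N^0$. Let $\Omega\supset\bar k$ be an algebraic closure of $F(x)$. For $X_1,\ldots,X_\mu\in\s\otimes\Omega$, the vector $X_1\cdots X_\mu\Phi$ remains in $N\otimes\Omega$. As $\g$ acts only on the first factor of $M$, this means that
\begin{equation}\label{eq:orbit}
P\bigl(e^{t_1X_1}\cdots e^{t_\mu X_\mu}\cdot\hat\y\bigr)=0\qquad\text{in }\Omega[\![t_1,\ldots,t_\mu]\!].
\end{equation}

The fields $F(x)$ and $\bar k$ are linearly disjoint over $k$, because $\C$ is algebraically closed. Hence ${\rm Gal}(\bar k/k)$ permutes transitively the components of $\y$ along the $V_a$ (or their duals), and none of them is zero. Since $\dim V_a\ge2$, the algebra $\bigoplus\slie(V_a)\otimes\Omega$ carries $\y$ onto the whole space of columns (or rows). Corollary~\ref{cor:big} now gives, power by power in $\varepsilon$,
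\[
(\s\otimes\Omega)\cdot\hat\y=E\otimes\Omega.
\]
Choose the $X_i$ so that the $X_i\cdot\hat\y$ form a basis. Then the $t_i$ are formal coordinates at $\hat\y$, and (\ref{eq:orbit}) says that $P=0$. This contradiction proves the lower bounds.

\subsection{The upper bounds}\label{subsect:upper}

Let $\y$ be of type I. For $P$ of size at most $H$, the function $P(\hat\y)$ has poles of order at most $d(n+r)$ at $o$ and $H$ at $\infty$, and no others. Its vanishing imposes at most $H+1+d(n+r)$ linear conditions on $D(H+1)$ coefficients. This gives the last inequality of (\ref{eq:main}).

For completeness we also prove part (i) and Theorem~\ref{thm:classical}.

\medskip\noindent
\underline{(i) Abel type.} The $L$ conjugates of $\f/f_0$ form a basis of $V\otimes\bar k$. For type I, let $Q(\y)$ be the product of the values of $\y$ on these vectors. For type II, let it be the product of the coordinates of $\y$ in this basis. In both cases $Q$ is a nonzero form of degree $L$ over $k$. Up to $O(1)$, one factor has order at least $\pm n(L-1)$ at $o$ and each of the others has order at least $\mp n$. So $Q(\y)$ is a rational function of bounded degree, and $Q-Q(\y)$ gives the required equation.

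\medskip\noindent
\underline{(ii) Laguerre type.} The bundles attached to $V$ and $V^*$ have bounded splitting type. In case (G) this is Lemma~\ref{lem:tensor}. At $x=0$, move the polar part of $c$ in (\ref{eq:lag}) into $A$; then a unit multiple of $\f$ solves $Y'=AY$. Shidlovsky's lemma \cite[Chap.~3]{shi} states that, for nonzero polynomial rows $v$,
\begin{equation}\label{eq:shid}
\ord_x(v\f)\le L\deg v+O(1).
\end{equation}
Hence $\nu_n(v)-\deg v\le O(1)$ for primitive $v\in V^*$, since $\nu_n(v)$ is at most $\min\{n,\ord_x(v\f)-n(L-1)\}+O(1)$. The bundles have bounded degree and are dual to each other, so the claim follows.

Put $\nabla\y=\y'+\y A$ for rows and $\nabla\y=\y'-A\y$ for columns. By (\ref{eq:lag}), $\nabla$ preserves the filtrations. So $\y,\nabla\y,\ldots,\nabla^L\y$ are sections of the bundle twisted by a divisor independent of $n$. Let $\rho\le L$ be least such that $\y,\ldots,\nabla^\rho\y$ are linearly dependent over $F(x)$. They span a subbundle of rank $\rho$ whose degree is bounded above. By Cramer's rule, the coefficients of the dependence are ratios of sections of a line bundle of bounded degree. Any component of the dependence gives an equation of bounded size. \qed

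\section{Application to Schlesinger transformations and Pad\'e approximants}\label{sect:app}

\subsection{All the equations of the multiplier}

Let $R$ be an $L\times L$ matrix with $\det R\ne0$ whose rows are approximants of type I and order $n$. The multiplier of \cite[Sect.~1]{mt} is such a matrix. By (\ref{eq:I}), $\det R$ has no pole, so it is a constant, and the rows of $R$ trivialize the bundle attached to $V^*$. If $\f$ is of Laguerre type, we may take $A$ traceless in (\ref{eq:lag}). As in Sect.~\ref{subsect:upper}, $R$ then satisfies
\begin{equation}\label{eq:schl}
R'=\tilde AR-RA,
\end{equation}
where the poles of $\tilde A$ are bounded by a divisor independent of $n$. This is the equation of the Schlesinger transformation $A\mapsto\tilde A$.

Call $\f$ \emph{primitive} if it is not an eigenvector of any non-scalar matrix over $k$. Then $e=1$ in Proposition~\ref{prop:zero}. Indeed, for $\alpha\in k'\setminus k$, the map acting on the $V_a$ by the conjugates of $\alpha$ would be such a matrix.

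\begin{thm}\label{thm:R}
Let $\f$ be primitive, in case {\rm(G)} or {\rm(H)}, and fix $r$ and $d$. There is $c>0$ with the following property for all large $n$. Let $P$ be a differential polynomial in the entries of a matrix, of order at most $r$, degree at most $d$ and size at most $cn$, such that $P(R)=0$.

{\rm(i)} If $\f$ is not of Laguerre type, then $P$ vanishes at every matrix function $U$ with $\det U=\det R$.

{\rm(ii)} If $\f$ is of Laguerre type, then $P$ vanishes at every solution $U$ of {\rm(\ref{eq:schl})} with $\det U=\det R$.
\end{thm}

Here $U$ may have entries in any differential field containing $F(x)$. In other words, the constancy of the determinant and the Schlesinger equation account for all relations of small size.

\begin{proof}
Repeat Sect.~\ref{subsect:lower} with $E=(J^*)^{\oplus L}$ and $\hat R$ in place of $\hat\y$. For small $c$ and large $n$, Proposition~\ref{prop:small} gives $\Phi\in N^0\otimes F(x)$, so that (\ref{eq:orbit}) holds.

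In (i), Corollary~\ref{cor:big} with $e=1$ gives $\s\supset\slie_L(k_r)$. Hence $P$ vanishes on the formal neighbourhood of $\hat R$ in the irreducible variety $\hat R\cdot{\rm SL}_L(\Omega[\varepsilon]/(\varepsilon^{r+1}))$, and therefore on all of it. This variety contains the jet of every $U$ with $\det U=\det R$.

In (ii), eliminate the derivatives from $P$ by means of (\ref{eq:schl}). This increases the size by $O(1)$ and does not increase the degree. We are reduced to $r=0$, where Proposition~\ref{prop:zero} gives $\s\supset\slie_L(k)$, and we conclude as before.
\end{proof}

\subsection{Analytic functions and orthogonal polynomials}

\begin{cor}
Let $\f$ be holomorphic in a disc and not of Laguerre type. At every point of the disc outside a countable set, the approximants satisfy {\rm(\ref{eq:eff})} for all $n$, $r$ and $d$.
\end{cor}

\begin{proof}
Exclude the zeros of the nonzero elements of the countable ring ${\mathbb Q}[x,f_i^{(j)}]$. At any other point $s_0$, evaluation embeds this ring in $\C$, just as $x\mapsto s$ embeds it in $F$. The existence of an approximant with an equation of given order, degree and size is a finite system of polynomial equations and inequations over this ring. Its solvability does not depend on the algebraically closed field containing the ring.
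\end{proof}

\begin{cor}\label{cor:op}
Let $P_n(z)$ be the orthogonal polynomials of a quasi-definite functional whose moments $m_j$ satisfy a linear recurrence with coefficients polynomial in $j$. Suppose that infinitely many $P_n$ satisfy nontrivial algebraic differential equations of bounded order and degree, with coefficients of degree $o(n)$. Then $\sum m_jz^{-j-1}$ satisfies a Riccati equation over $\C(z)$; that is, the $P_n$ belong to the Laguerre--Hahn class.
\end{cor}

\begin{proof}
Put $x=1/z$ and $\f={}^{\rm T}(1,\sum m_jx^{j+1})$. The series is holonomic and not rational, and $P_n$ is a component of an approximant of type I and order $n$. The change of variable alters sizes by $O(1)$. Apply Theorem~\ref{thm:main} in case (H).
\end{proof}

For such moments this proves the conjecture recalled in Remark~\ref{rem:history}, with no restriction on order or linearity and from a subsequence alone. It does not cover arbitrary moments.

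\begin{remark}
The hypothesis of Theorem~\ref{thm:main}(ii) is easy to check. For instance, $\cos x$ satisfies no Riccati equation, since $\sin x\notin k(\cos x)$. Nor does an algebraic function having four conjugates with non-constant cross-ratio. The Pad\'e polynomials of these functions therefore satisfy no algebraic differential equation of bounded order and degree with coefficients of degree $o(n)$.
\end{remark}

\appendix
\section{Verification of Proposition~\ref{prop:small} in case (H)}

We need the following parametric form of the subspace theorem for holonomic series. The Wronskian device is that of Chudnovsky and Chudnovsky \cite{cc}, Osgood \cite{osg} and Steinmetz \cite{ste}; we write out the version used above.

\begin{prop}\label{prop:wr}
Let $M$ be a filtered space of dimension $m$, whose filtration is defined over the field of quotients of holonomic series. Suppose that every nonzero subspace has negative weight. Then, for each $\eta>0$ and all large $n$, every nonzero $v\in M$ satisfies $h_n(v)\ge(1/m-\eta)n$ at the point $x=0$.
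\end{prop}

\begin{proof}
Identify $M$ with $k^m$. We may choose the adapted basis so that the dual linear forms $\ell_1,\ldots,\ell_m$ have holonomic coefficients in $\C[\![x]\!]$, and so that $a_1\le\cdots\le a_m$. Then $\nu_n(v)=\min(\ord\ell_i(v)+na_i)$.

Suppose that primitive polynomial vectors $v_n$ violate the inequality for infinitely many $n$, and write $\nu=\nu_n(v_n)$. Some $\ell_i(v_n)$ has bounded order, so $\nu\le O(n)$ and hence $\deg v_n=O(n)$.

\medskip\noindent
\underline{(i) A minimal subspace.} Let $t$ be least such that infinitely many $v_n$ lie in $t$-dimensional subspaces $S_n$ having polynomial bases $b_1,\ldots,b_t$ of bounded degree. Keep only these $n$. By Cramer's rule, a nonzero polynomial multiple of $v_n$ has the form
\[
v=\sum_{j=1}^tu_jb_j,\qquad u_j\in\C[x],\quad\deg u_j\le\deg v_n+O(1).
\]
By the minimality of $t$, for any fixed $B$ and large $n$, the $u_j$ satisfy no nontrivial linear relation with polynomial coefficients of degree at most $B$.

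Run through $\ell_1,\ldots,\ell_m$ in order, keeping each form whose restriction to $S_n$ is independent of those kept before. The resulting set $I$ of $t$ indices satisfies $\sum_{i\in I}a_i=\wt S_n\le-1$. Therefore
\begin{equation}\label{eq:ordsum}
\sum_{i\in I}\ord\ell_i(v)\ge t\nu+n.
\end{equation}

\medskip\noindent
\underline{(ii) Auxiliary functions.} The series $1$ and all the $\ell_i(b_j)$ lie in the full solution space $\Lambda_1$ of one linear differential equation over $k$, independent of $n$. We take $\Lambda_1$ in the ring of formal solutions at $x=0$, a domain whose fraction field has constants $\C$ \cite[Chap.~3]{ps}. Its elements are finite sums of terms $x^\alpha e^Q(\log x)^jg$, where $g\in\C(\!(x)\!)$ and $Q$ is a polynomial without constant term in a negative fractional power of $x$. Extend $\ord$ as the least real part of an exponent of $x$. It is superadditive on products, and additive when one factor is in $\C(\!(x)\!)$. On the differential algebra generated by $\Lambda_1$ over $\C(\!(x)\!)$, differentiation lowers it by a bounded amount.

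Let $\Lambda_\sigma$ be the $\C$-span of the products of $\sigma$ elements of $\Lambda_1$. It is the full solution space of a symmetric power of the equation. Its dimension $l_\sigma$ grows at most polynomially in $\sigma$. Given $\theta>0$, we can therefore fix $\sigma$ with $l_{\sigma+1}\le(1+\theta)l_\sigma$.

Consider the $tl_{\sigma+1}$ functions $gu_j$, where $g$ runs through a basis of $\Lambda_{\sigma+1}$. They are linearly independent over $\C$ for large $n$. Indeed, expanding a relation in a $k$-basis of $k\Lambda_{\sigma+1}$ would give a relation of bounded degree among the $u_j$. So their Wronskian $W$ is nonzero.

\medskip\noindent
\underline{(iii) Two estimates.} Reduce the higher derivatives of the $g$'s by the equation of $\Lambda_{\sigma+1}$. The Wronskian matrix then factors, giving $W=W_0^t\,G$. Here $W_0$ is the Wronskian of $\Lambda_{\sigma+1}$, and $G$ is a homogeneous differential polynomial of degree $tl_{\sigma+1}$ in the $u_j$ with fixed coefficients in $k$. Thus $G$ is a nonzero rational function, and
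\[
\ord W\le tl_{\sigma+1}\deg v_n+O(1).
\]

On the other hand, the span of the $gu_j$ contains the $tl_\sigma$ functions $g\,\ell_i(v)$, where $i\in I$ and $g$ runs through a basis of $\Lambda_\sigma$. These are linearly independent, because the $gu_j$ are and the matrix $(\ell_i(b_j))_{i\in I}$ is invertible. Complete them to a basis by some of the $gu_j$. This changes $W$ by a constant factor, so (\ref{eq:ordsum}) yields
\[
\ord W\ge l_\sigma(t\nu+n)-O(1).
\]
Comparing the two estimates, we obtain
\[
h_n(v_n)=\deg v_n-\nu\ge\frac nt-\theta\deg v_n-O(1).
\]
Since $t\le m$ and $\deg v_n=O(n)$, this is a contradiction when $\theta$ is small.
\end{proof}

\end{document}
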